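\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ghw}{\operatorname{ghw}}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Neg}{\operatorname{Neg}}

\title{Tight Inapproximability of Generalized Hypertree Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conjunctive queries and constraint networks of bounded generalized hypertree width can be solved in polynomial time, but recognizing them is NP-hard, already for width~2.
The standard substitute is hypertree width, which is computable in polynomial time when it is bounded, and satisfies $\ghw \leqslant \hw \leqslant 3\ghw+1$.
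The factor~3, due to Adler, Gottlob, and Grohe, has stood since 2007, whereas the known hardness results for bounded width only exclude ratios below~$3/2$.

We prove that 3 is the right constant.
For every fixed $w \geqslant 7$, it is NP-hard to tell hypergraphs with $\ghw \leqslant w$ from hypergraphs with $\ghw \geqslant 3w-12$.
Hence, unless P $=$ NP, no $(3-\varepsilon)$-approximation algorithm runs in polynomial time for each fixed width.
The same construction gives, unconditionally, hypergraphs with $\ghw \leqslant w$ and $\hw \geqslant 3w-12$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Hypertree width ($\hw$) and generalized hypertree width ($\ghw$)\footnote{Both are defined in \cref{subsec:def-width}.} \cite{GLS02,GLS03} are basic tools in query evaluation and constraint satisfaction.
Given a decomposition of width~$w$, of either kind, a Boolean conjunctive query can be evaluated in time $N^{w+O(1)}$, where $N$ is the input size.
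The width is thus the exponent of the running time, and constant factors matter.
Generalized hypertree width is the smaller and more natural of the two parameters.
Hypertree width imposes an additional condition on decompositions, and in return $\hw \leqslant w$ can be decided in time $N^{O(w)}$ \cite{GLS02}.
Adler, Gottlob, and Grohe \cite{AGG07} proved that
\begin{equation}\label{eq:agg}
\ghw(H) \leqslant \hw(H) \leqslant 3\ghw(H)+1
\end{equation}
for every hypergraph~$H$.
This yields an $N^{O(\ghw)}$-time algorithm with asymptotic ratio~3.
Later work gave faster algorithms with superconstant ratios \cite{KLSSX24,LR24}, exact algorithms for restricted classes \cite{GLPR21}, and tractable parameters lying between $\ghw$ and $\hw$ \cite{GMS09,LOPSG25}.
None of it lowered the factor~3 for general hypergraphs.

The known lower bounds are far from~3.
Deciding $\ghw \leqslant 3$ was shown NP-complete by Gottlob, Mikl\'os, and Schwentick \cite{GMS09}, and deciding $\ghw \leqslant 2$ by Fischl, Gottlob, and Pichler \cite{FGP18}.
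The latter result excludes ratios below $3/2$, and we know of no stronger bound for algorithms that are polynomial for each fixed width.
The inapproximability results for treewidth and its relatives \cite{Bonnet24,Bonnet26} do not apply to such algorithms, since the width of their instances grows with the input.
As for \eqref{eq:agg} itself, Adler \cite{Adler04} showed that $\hw-\ghw$ can be arbitrarily large.
To our knowledge, it has remained open whether the factor~3 is needed.

We answer both the algorithmic and the combinatorial question.
The three theorems below come from one construction, applied to two kinds of inputs.

\begin{theorem}\label{thm:gap}
For every fixed integer $w \geqslant 7$, it is NP-hard to distinguish hypergraphs $H$ with $\ghw(H) \leqslant w$ from those with $\ghw(H) \geqslant 3w-12$.
\end{theorem}

\begin{theorem}\label{thm:approx}
Unless P $=$ NP, there are no $\varepsilon>0$ and function $f$ such that generalized hypertree width can be $(3-\varepsilon)$-approximated in time $N^{f(\ghw)}$.
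\end{theorem}

\begin{theorem}\label{thm:hw}
For every integer $w \geqslant 7$, there is a hypergraph $H$ with $\ghw(H) \leqslant w$ and $\hw(H) \geqslant 3w-12$.
\end{theorem}

By \eqref{eq:agg}, the problem in the first theorem becomes polynomial when $3w-12$ is replaced by $3w+2$.
The threshold is therefore determined up to an additive constant.
The second theorem shows that no tractable refinement of hypertree width, such as those of \cite{GMS09,LOPSG25}, can have a better asymptotic ratio in the worst case, unless P $=$ NP.
The third theorem says that \eqref{eq:agg} is tight up to an additive constant.
It also determines the price of monotonicity in the \emph{Robber and Marshals game}.
Indeed, winning monotonically takes exactly $\hw$ marshals \cite{GLS03}, while $\ghw$ marshals are enough to win \cite{AGG07}.
So monotonicity can asymptotically triple the number of marshals, and no more.

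\medskip

\textbf{Techniques.}
Our starting point is Bonnet's reduction for treewidth \cite{Bonnet24}, which controls an arbitrary tree-decomposition with cliques.
The variables are encoded by a blown-up matching between two cliques.
A bag separating these cliques is a vertex cover of the matching, and thus spells out a truth assignment.
Bonnet's key step is to add a \emph{third} clique.
The three cliques span a subdivided claw in the decomposition tree, and the bag at its center has to cover the edges between all three pairs.
We use both the variable gadget and the claw.
The two-clique part of this idea is older.
It goes back to \cite{ACP87}, and the reductions for generalized hypertree width \cite{GMS09,FGP18} also read an assignment from a matching and test it at successive places along a path.

We arrange many cliques along a \emph{spine}, which we think of as a time line.
Cutting the spine once costs $k$ hyperedges.
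In a positive instance, one sweeps the spine from left to right while carrying a satisfying assignment.
At each time, four extra hyperedges cover the carried vertices, so the width is at most $k+4$.

In a negative instance, the carried assignment fails a test at some time.
One failure only costs one more hyperedge, borrowed from another time.
We therefore nest $3k$ levels of copies of the instance, in such a way that a single hyperedge serves all the levels at its own time, but repairs only one level when it is borrowed.
The only affordable repair is then to borrow $k$ hyperedges of the spine.
We place two such nested systems on the spine, at different scales, so that they cannot share the borrowed hyperedges.
A sweep then costs $k+k+k$.

A decomposition need not be a sweep, and this is where the claw comes in (\cref{lem:claw}).
Suppose that the spine folds back in the decomposition tree.
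Then either the center of a claw cuts the spine three times, or one of its legs sweeps a long stretch of the spine while also cutting it elsewhere.
Both cases cost $3k$.

The only deep result that we use is the hardness of \textsc{Label Cover} \cite{ALMSS98,AS98,Raz98}.
We encode it by sets in the style of Lund and Yannakakis \cite{LY94}.
\Cref{thm:hw} does not need it.

\medskip

\textbf{Further work.}
We leave open the exact threshold between $3w-12$ and $3w+2$.
Our lower bound counts hyperedges integrally, and does not carry over to fractional hypertree width.
It would be interesting to find the best ratio achievable for that parameter when the width is fixed.
Finally, the hypergraphs of \cref{thm:hw} are very large compared to~$w$, and one may ask how many vertices it takes to get a ratio close to~3.

\section{Definitions and Notation}

We write $[i]$ for $\{1,\ldots,i\}$, and $[a,b]$ for the set of integers from $a$ to~$b$.
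The \emph{length} of $[a,b]$ is $b-a$, and its \emph{interior} is $[a+1,b-1]$.
A \emph{word} is a finite sequence over some set $[m]$, and $up$ is the word $u$ followed by the letter~$p$.

\subsection{Trees and Hypergraphs}

If $s,t$ are nodes of a tree $T$, then $T[s,t]$ is the path from $s$ to $t$, ends included.
The \emph{center} of three nodes $s,t,t'$ is the unique node common to $T[s,t]$, $T[s,t']$, and $T[t,t']$.
It is the branching node of the (possibly degenerate) subdivided claw that they span.

A \emph{hypergraph} $H$ has a vertex set $V(H)$ and a set of nonempty \emph{hyperedges}, whose union is $V(H)$.
Its \emph{primal graph} joins two vertices whenever some hyperedge contains both.

\subsection{Tree-Decompositions and Hypertree Widths}\label{subsec:def-width}

A \emph{tree-decomposition} of a graph is a tree $T$ with a \emph{bag} $\beta(t)$ of vertices at each node $t$, subject to two conditions.
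Each edge is included in some bag, and for each vertex, the nodes whose bags contain it form a nonempty subtree.

A \emph{generalized hypertree decomposition} of $H$ is a triple $(T,\chi,\lambda)$, where $(T,\chi)$ is a tree-decomposition of the primal graph of $H$, and each $\lambda(t)$ is a set of hyperedges whose union includes $\chi(t)$.
Its \emph{width} is $\max_t |\lambda(t)|$.
It is a \emph{hypertree decomposition} if $T$ is rooted and the following \emph{special condition} holds.
Whenever a vertex belongs to a hyperedge of $\lambda(t)$ and to the bag of a descendant of $t$, it belongs to $\chi(t)$.
The minimum widths of the two kinds of decompositions are $\ghw(H)$ and $\hw(H)$.

We use the classical fact that every clique of a graph is included in some bag of each of its tree-decompositions.
In particular, every hyperedge is included in some bag.

\section{Generalized Hypertree Width Hardness}\label{sec:main}

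The input of our construction is a \emph{test} $\Gamma$.
It consists of a set $X$ of Boolean variables, a set $[m]$ of \emph{positions}, a nonempty finite alphabet $\Sigma$, and two sets $\Pos(p,\sigma), \Neg(p,\sigma) \subseteq X$ for each $p \in [m]$ and $\sigma \in \Sigma$.
The test is \emph{satisfiable} if there are a truth assignment of $X$ and letters $\sigma_1,\ldots,\sigma_m \in \Sigma$ such that, for every $p \in [m]$, all true variables are in $\Pos(p,\sigma_p)$ and all false variables are in $\Neg(p,\sigma_p)$.

We fix a positive integer $k$, and set
\[ r := 3k, \qquad D := 9m^r, \qquad M := 36Dm^r. \]

\subsection{Construction of $H(\Gamma)$}\label{subsec:constr}

We first build a graph $G$ and a family of vertex subsets of $G$, called \emph{guards}.
The hypergraph $H(\Gamma)$ is then a blow-up of this pair.
The elements of $[0,M]$ are called \emph{times}.

\medskip

\textbf{Systems.}
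Consider an interval $[a,b]$ of length $3\ell m^r$, for some integer $\ell \geqslant 1$.
We associate an interval $[a_u,b_u]$ with each word $u$ over $[m]$ of length at most~$r$.
The empty word gets $[a,b]$.
If $|u|<r$, we split $[a_u,b_u]$ into $m$ intervals of equal length, with consecutive intervals sharing an endpoint, and give them to $u1,\ldots,um$ from left to right.
The intervals of the words of length $r$ are the \emph{cells}, and the word of a cell is its \emph{address}.
A cell has the form $[c,c+3\ell]$, and its \emph{core} is $[c+\ell,c+2\ell]$.

The \emph{system on $[a,b]$} has the following vertices.
For each word $u$ with $|u|<r$ and each variable $x \in X$, there are two \emph{blocks} $B_u(x)$ and $C_u(x)$, each made of $k$ new vertices numbered from 1 to~$k$.
We call them the \emph{blocks of $u$}.
We say that $B_u(x)$ is \emph{attached} at the times in $[a,a_u]$, and that $C_u(x)$ is \emph{attached} at the times in $[b_u,b]$; see \cref{fig:system}.

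For each address $p_1\cdots p_r$ and each $(\tau_1,\ldots,\tau_r) \in \Sigma^r$, the system has a \emph{positive} and a \emph{negative label guard}, respectively
\[
\bigcup_{j \in [r]}\ \bigcup_{x \in \Pos(p_j,\tau_j)} B_{p_1\cdots p_{j-1}}(x)
\qquad\text{and}\qquad
\bigcup_{j \in [r]}\ \bigcup_{x \in \Neg(p_j,\tau_j)} C_{p_1\cdots p_{j-1}}(x).
\]
These two guards have \emph{address} $p_1\cdots p_r$, and $\tau_j$ is their \emph{$j$-th letter}.
A label guard is a union of blocks.
If it includes a block of $u$, then it belongs to the same system as this block, and its address starts with~$u$.

We create the following systems, on disjoint vertex sets:
\begin{itemize}
\item one \emph{outer} system on $[0,M]$, with $\ell=12D$;
\item an \emph{inner} system on $[jD,(j+1)D]$, with $\ell=3$, for each $j \in [0,M/D-1]$.
\end{itemize}
Every interval of times of length at least $2D$ includes the interval of an inner system.

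\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.8cm]
\draw[->] (-0.3,0) -- (11.6,0) node[right] {time};
\foreach \x/\l in {0/{$a$},3.5/{$a_u$},7.5/{$b_u$},11/{$b$}}{
  \draw (\x,0.12) -- (\x,-0.12) node[below] {\l};
}
\draw[dotted] (3.5,0) -- (3.5,2.3);
\draw[dotted] (7.5,0) -- (7.5,2.3);
\draw[line width=2pt] (0,2) -- (3.5,2);
\draw[thick,dashed] (3.5,2) -- (7.5,2);
\draw[thick,dashed] (3.5,1) -- (7.5,1);
\draw[line width=2pt] (7.5,1) -- (11,1);
\node[above] at (1.75,2) {$B_u(x)$ attached};
\node[above] at (9.25,1) {$C_u(x)$ attached};
\node[above] at (5.5,2) {if $x$ is true};
\node[above] at (5.5,1) {if $x$ is false};
\end{tikzpicture}
\caption{The two blocks of a variable $x$ and a word $u$, in the system on $[a,b]$.
Attached blocks are covered by the guards of the spine.
Between $a_u$ and $b_u$, the intended decomposition carries one of the two blocks (dashed), and covers it with a label guard.}
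\label{fig:system}
\end{figure}

\textbf{The spine.}
We add a vertex $s^i_\theta$ for each $i \in [k]$ and $\theta \in [0,M+1]$.
Let $Q_\theta$ consist of $s^1_\theta,\ldots,s^k_\theta$ and of all the blocks, from all systems, that are attached at time~$\theta$.
For each time $\theta$ and each $i \in [k]$, the \emph{spine guard of time $\theta$ and index $i$} consists of $s^i_\theta$, $s^i_{\theta+1}$, and the $i$-th vertex of every block attached at time~$\theta$.

The edges of $G$ are those needed to make the following sets cliques: each $Q_\theta$, each spine guard, and each $B_u(x) \cup C_u(x)$.
In the system on $[a,b]$, all the $B$-blocks lie in $Q_a$ and all the $C$-blocks lie in $Q_b$.
Thus every guard is a clique of~$G$.

\medskip

\textbf{The hypergraph.}
Replace each vertex of $G$ by $6k$ \emph{copies}, and write $\widehat U$ for the set of all copies of the vertices in~$U$.
The hypergraph $H(\Gamma)$ has vertex set $\widehat{V(G)}$, and two kinds of hyperedges:
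\begin{itemize}
\item the set $\widehat g$, for each nonempty guard $g$;
\item each pair of distinct copies of equal or adjacent vertices of $G$.
\end{itemize}
For fixed $k$, it can be built in time polynomial in $m+|X|+|\Sigma|$.

\subsection{Decompositions of $H(\Gamma)$}\label{subsec:decomp}

We begin with the general fact that lets us read assignments from bags.

\begin{lemma}\label{lem:cover}
Let $(T,\beta)$ be a tree-decomposition of a graph, let $U \cup U'$ be a clique, and let $s,s'$ be nodes with $U \subseteq \beta(s)$ and $U' \subseteq \beta(s')$.
Then the nodes of $T[s,s']$ whose bags include $U$ form a prefix of this path, those whose bags include $U'$ form a suffix, and every node of the path is in the prefix or in the suffix.
\end{lemma}
\begin{proof}
The nodes whose bags include $U$ form a subtree containing~$s$.
Those whose bags include $U'$ form a subtree containing~$s'$.
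The two subtrees intersect, since $U \cup U'$ is a clique.
Their union is therefore a subtree, which includes $T[s,s']$.
\end{proof}

For the rest of this subsection, let $(T,\chi,\lambda)$ be a generalized hypertree decomposition of $H(\Gamma)$ of width less than $3k$.
Let $\beta(t)$ be the set of vertices of $G$ all of whose copies are in $\chi(t)$.
Let $\gamma(t)$ be the set of guards $g$ with $\widehat g \in \lambda(t)$.
If several guards are equal as sets, we keep just one of them in $\gamma(t)$, so that $|\gamma(t)|<3k$.

\begin{lemma}\label{lem:project}
$(T,\beta)$ is a tree-decomposition of $G$, and each $\beta(t)$ is included in the union of $\gamma(t)$.
\end{lemma}
\begin{proof}
If $U$ is a clique of $G$, then $\widehat U$ is a clique of the primal graph of $H(\Gamma)$, so $U \subseteq \beta(t)$ for some~$t$.
The nodes $t$ with $v \in \beta(t)$ form an intersection of subtrees, hence a subtree.
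Finally, the hyperedges of size two in $\lambda(t)$ cover fewer than $6k$ vertices.
So each $v \in \beta(t)$ has a copy in some hyperedge $\widehat g \in \lambda(t)$, and then $v \in g$.
\end{proof}

For each $\theta \in [0,M+1]$, fix a node $t_\theta$ with $Q_\theta \subseteq \beta(t_\theta)$.
A node is \emph{visited at time $\theta$} if it lies on $T[t_\theta,t_{\theta+1}]$.
In particular, $t_\theta$ is visited at time~$\theta$.
A node $t$ is \emph{charged in} a set $K$ of integers if, for every $i \in [k]$, the set $\gamma(t)$ contains a spine guard of index $i$ whose time is in~$K$.

\begin{lemma}\label{lem:visits}
The following hold.
\begin{enumerate}
\item[(a)] A node visited at time $\theta$ is charged in $[\theta-1,\theta+1]$.
\item[(b)] No node is charged in three pairwise disjoint sets.
\item[(c)] If $z$ is visited at time $\alpha$ and $z'$ at time $\omega \geqslant \alpha$, then each node of $T[z,z']$ is visited at some time in $[\alpha,\omega]$.
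\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $i \in [k]$.
By \cref{lem:cover}, the bag of the node contains $s^i_\theta$ or $s^i_{\theta+1}$.
The only guards containing one of these vertices are spine guards of index $i$ and time in $[\theta-1,\theta+1]$.

(b) This would take $3k$ distinct guards.

(c) The nodes visited during $[\alpha,\omega]$ form a subtree, which contains $z$ and~$z'$.
\end{proof}

We can now define what we want to extract from the decomposition.
A \emph{witness} consists of a system, say on $[a,b]$, a word $u$ with $|u|<r$, and nodes $y_1,\ldots,y_m$ appearing in this order on $T[t_a,t_b]$, such that for every $p \in [m]$:
\begin{quote}
$(\ast)$ each block of $u$ that is included in $\beta(y_p)$ is included in a label guard of $\gamma(y_p)$ whose address starts with $up$.
\end{quote}
Here and below, the blocks of $u$ are those of the system under discussion.
\Cref{lem:cover} applies to $B_u(x) \subseteq \beta(t_a)$ and $C_u(x) \subseteq \beta(t_b)$.
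Hence, in a witness, for every $x \in X$ and all positions $p \leqslant q$,
\begin{equation}\label{eq:monotone}
B_u(x) \subseteq \beta(y_p) \quad\text{or}\quad C_u(x) \subseteq \beta(y_q).
\end{equation}

\subsection{If $\Gamma$ is satisfiable, $\ghw(H(\Gamma)) \leqslant k+4$}\label{subsec:forward}

Fix a truth assignment and letters $\sigma_1,\ldots,\sigma_m$ that satisfy~$\Gamma$.
We give a tree-decomposition of $G$, on a path, in which every bag is covered by $k+4$ guards.
Replacing each bag $U$ by $\widehat U$ then yields a generalized hypertree decomposition of $H(\Gamma)$ of width at most $k+4$.

\medskip

\textbf{The bags.}
Consider the system on $[a,b]$, a word $u$ with $|u|<r$, and a variable~$x$.
Let $\theta^* := b_u$ if $x$ is true, and $\theta^* := a_u$ if $x$ is false.
We say that $B_u(x)$ is \emph{alive} at the times in $[a,\theta^*]$, and that $C_u(x)$ is \emph{alive} at the times in $[\theta^*,b]$.
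A block is alive whenever it is attached.
Let $A_\theta$ be the union of all the blocks alive at time~$\theta$.
For $\theta \in [0,M]$ and $i \in [k]$, set
\[ W_{\theta,i} := A_\theta \cup \{s^j_{\theta+1} : j \leqslant i\} \cup \{s^j_\theta : j \geqslant i\}. \]
We arrange these bags on a path, in the lexicographic order of $(\theta,i)$.

\medskip

\textbf{They form a tree-decomposition of $G$.}
Each block is alive during an interval of times.
The vertex $s^j_\theta$ is in the bags $W_{\theta-1,i}$ with $i \geqslant j$ and $W_{\theta,i}$ with $i \leqslant j$, which are consecutive.
We have $Q_\theta \subseteq W_{\theta,1}$ for $\theta \leqslant M$, and $Q_{M+1} \subseteq W_{M,k}$.
The spine guard of time $\theta$ and index $i$ is included in $W_{\theta,i}$.
Both $B_u(x)$ and $C_u(x)$ are alive at time~$\theta^*$.
So every edge is in a bag.

\medskip

\textbf{Each bag is covered by $k+4$ guards.}
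The $k$ spine guards of time $\theta$ cover all of $W_{\theta,i}$, except for the blocks that are alive but not attached at time~$\theta$.
For a cell with address $p_1\cdots p_r$, call \emph{selected} the two label guards of its system with that address and with letters $\sigma_{p_1},\ldots,\sigma_{p_r}$.

Suppose that $B_u(x)$ is alive but not attached at time~$\theta$.
Then $x$ is true and $a_u<\theta \leqslant b_u$.
So the cell of the same system that includes $[\theta-1,\theta]$ has an address starting with $up$, for some~$p$.
As $x \in \Pos(p,\sigma_p)$, the selected positive guard of this cell includes $B_u(x)$.
Similarly, suppose that $C_u(x)$ is alive but not attached at time~$\theta$.
Then $x$ is false and $a_u \leqslant \theta<b_u$, and $C_u(x)$ is included in the selected negative guard of the cell that includes $[\theta,\theta+1]$.

An interval of length~1 is included in at most one cell of the outer system, and in at most one cell among all the inner systems.
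So two positive and two negative label guards suffice.

\subsection{Every decomposition of width less than $3k$ has a witness}\label{subsec:backward}

Let $\Gamma$ be any test.
Take a generalized hypertree decomposition of $H(\Gamma)$ of width less than $3k$, with the notation of \cref{subsec:decomp}.
Throughout this subsection, we assume that it has no witness, and we work toward a contradiction.

We first show that a path of $T$ which sweeps a system has to borrow $k$ spine guards somewhere.

\begin{lemma}\label{lem:sweep}
Let $z$ and $z'$ be visited at times $\alpha$ and $\omega \geqslant \alpha$, respectively, and let $P := T[z,z']$.
Let $\Delta \geqslant 0$ be an integer such that, for each node of $P$, any two times in $[\alpha,\omega]$ at which it is visited differ by at most~$\Delta$.
\begin{enumerate}
\item[(a)] In every interval $[c,d] \subseteq [\alpha,\omega]$ of length at least $\Delta$, some node of $P$ is visited.
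\item[(b)] Consider a system on $[a,b] \subseteq [\alpha,\omega]$ with parameter $\ell>\Delta$.
It has a cell $J$ such that each node of $P$ visited during the core of $J$ is charged in $[a,b]$ minus the interior of~$J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, the nodes visited during $[c,d]$ form a subtree disjoint from~$P$.
Let $y$ be the node of $P$ closest to this subtree.
It lies on $T[z,t_c]$ and on $T[t_d,z']$.
By \cref{lem:visits}(c), it is visited in $[\alpha,c]$ and in $[d,\omega]$.
These visits happen before $c$ and after $d$, so they differ by more than~$\Delta$, a contradiction.

(b) Say that a node \emph{serves} a cell if it is on $P$ and is visited during the core of that cell.
Since $\ell>\Delta$, all its visits in $[\alpha,\omega]$ then happen in the interior of the cell.
We draw two consequences.

First, a node $y$ that serves a cell lies on $T[t_a,t_b]$.
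Indeed, it is visited neither in $[\alpha,a]$ nor in $[b,\omega]$, so it is neither on $T[z,t_a]$ nor on $T[t_b,z']$.
These two paths and $T[t_a,t_b]$ together include~$P$.

Second, if $y$ serves a cell $J$, and $y'$ serves a later cell, then $y$ precedes $y'$ on $T[t_a,t_b]$.
Otherwise $y'$ would be on $T[t_a,y]$, and would be visited between time $a$ and the end of the core of~$J$.

For a word $u$ with $|u|<r$ and a position $p$, call $up$ \emph{good} if some node $y_p$ satisfies $(\ast)$ and serves a cell whose address starts with~$up$.
If $u1,\ldots,um$ were all good, then by the two consequences, $y_1,\ldots,y_m$ would form a witness.
So every $u$ has an extension $up$ that is not good.
Starting from the empty word, we obtain an address $p_1\cdots p_r$ none of whose nonempty prefixes is good.
Let $J$ be its cell, and let $y$ serve~$J$.

For each $j \in [r]$, the word $p_1\cdots p_j$ is not good.
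Hence $\beta(y)$ includes a block $Z_j$ of $p_1\cdots p_{j-1}$ that is not included in any label guard of $\gamma(y)$ whose address starts with $p_1\cdots p_j$.
So if a label guard of $\gamma(y)$ includes $Z_j$, its address first differs from $p_1\cdots p_r$ at the $j$-th place.
Consequently, no label guard of $\gamma(y)$ includes two of $Z_1,\ldots,Z_r$.
As $|\gamma(y)|<3k=r$, some $Z_j$ is included in no label guard of $\gamma(y)$, and is therefore disjoint from all of them.

By \cref{lem:project}, for each $i \in [k]$, the $i$-th vertex of $Z_j$ is then in a spine guard of $\gamma(y)$.
This guard has index $i$, and $Z_j$ is attached at its time.
With $u=p_1\cdots p_{j-1}$, that time is in $[a,a_u] \cup [b_u,b]$.
This set avoids the interior of $J$, because $J \subseteq [a_u,b_u]$.
\end{proof}

The inner systems forbid a long sweep by a path that already pays for $k$ guards from other times.

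\begin{lemma}\label{lem:inner}
Let $z$ and $z'$ be visited at times $\alpha$ and $\omega \geqslant \alpha+2D$, respectively.
Then some node of $T[z,z']$ is not charged in the complement of $[\alpha-1,\omega+1]$.
\end{lemma}
\begin{proof}
Suppose that all the nodes of $P := T[z,z']$ are charged in this complement.
By \cref{lem:visits}(a) and~(b), no node of $P$ is visited at two times of $[\alpha,\omega]$ that differ by 3 or more.
So \cref{lem:sweep} applies with $\Delta=2$.

Take an inner system on $[a,b] \subseteq [\alpha,\omega]$, and recall that it has $\ell=3$.
Let $J=[c,c+9]$ be the cell given by \cref{lem:sweep}(b).
By \cref{lem:sweep}(a), some node of $P$ is visited during the core $[c+3,c+6]$.
This node is charged in $[c+2,c+7]$, in $[a,b] \setminus [c+1,c+8]$, and in the complement of $[\alpha-1,\omega+1]$.
These three sets are pairwise disjoint, contradicting \cref{lem:visits}(b).
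\end{proof}

We now use a claw to show that the spine does not fold back in~$T$.

\begin{lemma}\label{lem:claw}
No node is visited at two times that differ by more than $5D$.
\end{lemma}
\begin{proof}
Suppose that $z$ is visited at times $\alpha$ and $\omega>\alpha+5D$.
As $D \geqslant 9$, we have $\omega \geqslant \alpha+4D+7$.
Set $\mu := \alpha+2D+2$ and $\nu := \mu+3$, and let $y$ be the center of $z$, $t_\mu$, and~$t_\nu$.
The node $y$ is on each of $T[z,t_\mu]$, $T[t_\mu,t_\nu]$, and $T[t_\nu,z]$.
By \cref{lem:visits}(c), it is visited at some times
\[ \theta_1 \in [\alpha,\mu], \qquad \theta_2 \in [\mu,\nu], \qquad \theta_3 \in [\nu,\omega]. \]
By \cref{lem:visits}(a) and~(b), we have $\theta_2-\theta_1 \leqslant 2$ or $\theta_3-\theta_2 \leqslant 2$.
In both cases we consider the leg $T[z,y]$ of the claw.

In the first case, $\theta_1 \geqslant \mu-2=\alpha+2D$.
The leg is part of $T[t_\nu,z]$, so each of its nodes is visited in $[\nu,\omega]$, and is charged in $[\mu+2,\omega+1]$.
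This set is disjoint from $[\alpha-1,\theta_1+1]$.
This contradicts \cref{lem:inner}, applied to $z$ at time $\alpha$ and $y$ at time~$\theta_1$.

In the second case, $\theta_3 \leqslant \nu+2 \leqslant \omega-2D$.
The leg is part of $T[z,t_\mu]$, so each of its nodes is visited in $[\alpha,\mu]$, and is charged in $[\alpha-1,\mu+1]$.
This set is disjoint from $[\theta_3-1,\omega+1]$.
This contradicts \cref{lem:inner}, applied to $y$ at time $\theta_3$ and $z$ at time~$\omega$.
\end{proof}

It remains to use the outer system.
By \cref{lem:claw}, we can apply \cref{lem:sweep} to $P := T[t_0,t_M]$, with the times $0$ and $M$, and with $\Delta=5D$.
The outer system has $\ell=12D>\Delta$.
Let $J=[c,c+36D]$ be its cell given by \cref{lem:sweep}(b).
The core of $J$ is $[c+12D,c+24D]$.
By \cref{lem:sweep}(a), there are nodes $z,z'$ of $P$ that are visited at times
\[ \alpha \in [c+12D,c+17D] \qquad\text{and}\qquad \omega \in [c+19D,c+24D], \]
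respectively.
Each node of $T[z,z']$ is on $P$, and is visited during the core of $J$ by \cref{lem:visits}(c).
It is thus charged outside the interior of $J$, and hence in the complement of $[\alpha-1,\omega+1]$.
Since $\omega \geqslant \alpha+2D$, this contradicts \cref{lem:inner}.

We conclude that every generalized hypertree decomposition of $H(\Gamma)$ of width less than $3k$ has a witness.

\subsection{Instantiating the Reduction}\label{subsec:instantiate}

Given $w \geqslant 7$, we set $k := w-4$, so that $k+4=w$ and $3k=3w-12$.
It only remains to choose the tests.

\medskip

\textbf{Proof of \cref{thm:gap}.}
An instance of \textsc{Label Cover} over an alphabet $\Sigma$ has a vertex set $[m]$ and a nonempty list of constraints $(p,q,R)$, with $1 \leqslant p<q \leqslant m$ and $R \subseteq \Sigma^2$.
A labeling $\sigma_1,\ldots,\sigma_m \in \Sigma$ satisfies $(p,q,R)$ if $(\sigma_p,\sigma_q) \in R$.
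The PCP theorem and the parallel repetition theorem have the following standard consequence.

\begin{theorem}[\cite{ALMSS98,AS98,Raz98}]\label{thm:lc}
For every $\delta>0$, there is a finite alphabet $\Sigma$ for which it is NP-hard to distinguish the \textsc{Label Cover} instances in which some labeling satisfies all the constraints from those in which every labeling satisfies at most a $\delta$ fraction of them.
\end{theorem}

Take $\delta := 1/(9k^2)$, and an instance over the corresponding alphabet~$\Sigma$.
We define a test $\Gamma$ with positions $[m]$ and alphabet~$\Sigma$.
For each constraint $(p,q,R)$ and each pair of (possibly empty) sets $Y,Z \subseteq \Sigma$ with $(Y \times Z) \cap R=\emptyset$, we create a variable $x=x(p,q,R,Y,Z)$.
We put $x$ in all the sets $\Pos(\cdot,\cdot)$ and $\Neg(\cdot,\cdot)$, with the following exceptions:
\[ x \notin \Pos(p,\sigma) \ \text{ for } \sigma \in Y, \qquad\qquad x \notin \Neg(q,\sigma) \ \text{ for } \sigma \in Z. \]
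There are at most $4^{|\Sigma|}$ variables per constraint, so $H(\Gamma)$ is built in polynomial time.

Suppose that a labeling $\sigma_1,\ldots,\sigma_m$ satisfies all the constraints.
Set $x(p,q,R,Y,Z)$ to true if and only if $\sigma_p \notin Y$.
A true variable is then in $\Pos(p',\sigma_{p'})$ for every~$p'$.
If the variable is false, then $\sigma_p \in Y$, so $\sigma_q \notin Z$, and it is in $\Neg(p',\sigma_{p'})$ for every~$p'$.
Hence $\Gamma$ is satisfiable, and $\ghw(H(\Gamma)) \leqslant w$ by \cref{subsec:forward}.

Now suppose that $\ghw(H(\Gamma))<3k$.
By \cref{subsec:backward}, an optimal decomposition has a witness, with word $u$ and nodes $y_1,\ldots,y_m$.
For $p \in [m]$, consider the label guards of $\gamma(y_p)$ that belong to the system of the witness and whose address starts with~$up$.
Let $L_p \subseteq \Sigma$ be the set of their $(|u|+1)$-th letters.
Then $|L_p|<3k$.

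We claim that $(L_p \times L_q) \cap R \neq \emptyset$ for every constraint $(p,q,R)$.
Otherwise, the variable $x := x(p,q,R,L_p,L_q)$ exists.
It is in no $\Pos(p,\sigma)$ with $\sigma \in L_p$, so $B_u(x) \not\subseteq \beta(y_p)$ by~$(\ast)$.
It is in no $\Neg(q,\sigma)$ with $\sigma \in L_q$, so $C_u(x) \not\subseteq \beta(y_q)$ by~$(\ast)$.
This contradicts \eqref{eq:monotone}, and proves the claim.

Pick each $\sigma_p$ independently and uniformly in $L_p$, or arbitrarily if $L_p$ is empty.
Each constraint is satisfied with probability greater than $1/(9k^2)$.
So some labeling satisfies more than a $\delta$ fraction of the constraints.
The negative instances of \cref{thm:lc} therefore give $\ghw(H(\Gamma)) \geqslant 3k=3w-12$. \qed

\medskip

\textbf{Proof of \cref{thm:approx}.}
Suppose that such an algorithm exists.
We may assume that $f$ is nondecreasing.
Fix $w \geqslant 7$ with $(3-\varepsilon)w<3w-12$.
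Run the algorithm for $N^{f(w)}$ steps, and accept if it has returned a width less than $3w-12$.
This polynomial-time procedure accepts when $\ghw \leqslant w$, and rejects when $\ghw \geqslant 3w-12$.
By \cref{thm:gap}, P $=$ NP. \qed

\medskip

\textbf{Proof of \cref{thm:hw}.}
Let $\Gamma$ have three positions, a single letter (which we omit from the notation), and two variables $x$ and $x'$, with
\[
\Pos(1)=\Pos(3)=\{x\}, \qquad \Neg(1)=\Neg(3)=\{x'\}, \qquad \Pos(2)=\Neg(2)=\{x,x'\}.
\]
Setting $x$ to true and $x'$ to false satisfies $\Gamma$, so $\ghw(H(\Gamma)) \leqslant w$.

Suppose that $H(\Gamma)$ has a hypertree decomposition of width less than $3k$.
By \cref{subsec:backward}, it has a witness, in the system on some $[a,b]$, with word $u$ and nodes $y_1,y_2,y_3$.
Since $x' \notin \Pos(1)$ and $x \notin \Neg(3)$, condition $(\ast)$ gives
\begin{equation}\label{eq:ends}
B_u(x') \not\subseteq \beta(y_1) \qquad\text{and}\qquad C_u(x) \not\subseteq \beta(y_3).
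\end{equation}
By \eqref{eq:monotone}, the bag $\beta(y_2)$ then includes both $C_u(x')$ and $B_u(x)$.
By $(\ast)$, the set $\gamma(y_2)$ contains a negative and a positive label guard of this system whose addresses start with~$u2$.
The former includes $C_u(x)$, and the latter includes $B_u(x')$.

As $y_2$ lies on $T[t_a,t_b]$, one of $t_a,t_b$ is equal to $y_2$ or is a descendant of~$y_2$.
Suppose that this holds for~$t_b$.
Since $C_u(x) \subseteq \beta(t_b)$, the special condition gives $C_u(x) \subseteq \beta(y_2)$.
But $y_3$ lies on $T[y_2,t_b]$, so $C_u(x) \subseteq \beta(y_3)$, contradicting \eqref{eq:ends}.
If it holds for $t_a$, the same argument gives $B_u(x') \subseteq \beta(y_1)$, which also contradicts \eqref{eq:ends}.
Hence $\hw(H(\Gamma)) \geqslant 3k=3w-12$. \qed

\end{document}
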